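\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}

\noindent
{\bf SHARP BOUNDS ON THE MEASURABILITY OF DISTANCES\\
IN $\kappa$-DEFORMED PHASE SPACE}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We determine how accurately a distance $L$ can be measured with probes
obeying $\kappa$-deformed kinematics with fundamental length $\ell$. If a
time $T$ is available, the best relative accuracy is of order
$(\ell/cT)^{\alpha}$, where $\alpha=1/2$ when one light pulse is timed,
$\alpha=2/3$ when the timed probe may be massive, and $\alpha=1$ when
arbitrary quantum measurements are allowed. The lower bounds hold for all
probe states and to all orders in $\ell$, and each is matched by an explicit
procedure. In the last case we also find the optimal constant relating the
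error to the delay of the probes. The familiar estimate
$\min\Delta L\sim\sqrt{\ell L}$ is thereby proved for timed light signals,
and shown not to be a limit of the deformed kinematics as such.
\end{abstract}

\section{Introduction}

Thought experiments combining quantum mechanics with gravity suggest that the
error in the measurement of a distance $L$ cannot be reduced below
\begin{equation}\label{foam}
\min\Delta L\sim l_p^{\,\alpha}L^{1-\alpha},
\end{equation}
where $l_p$ is the Planck length. The values $\alpha=1$ [1], $\alpha=2/3$ [2]
and $\alpha=1/2$ [3] have all been advocated, and they are still treated as
competing models of space-time foam (see, {\it e.g.}, [4]).

The $\kappa$-deformation of relativistic symmetries [5] offers a definite
kinematics in which the question can be posed. Following [6],
Amelino-Camelia, Lukierski and Nowicki [7] applied the uncertainty relations
of the $\kappa$-deformed phase space to Wigner's procedure [8], in which a
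light signal is sent to a mirror and its return is timed. They obtained
\begin{equation}\label{aln}
\min\Delta L\sim\sqrt{\ell L},\qquad \ell=\frac{\hbar}{\kappa c}.
\end{equation}
The same growth with $L$ was then found for heavy nonrelativistic probes [9],
and it had appeared in Liouville string theory [10]. These derivations are
heuristic. They add the dispersions of position, time and velocity, although
in contractive states [11] such contributions partly cancel, and they do not
optimize over the measurement or over the processing of its outcome.

Later studies have computed the spreading of particular states. Gaussian wave
packets were treated in [12]. Recently a time-of-flight fuzziness of
square-root type was derived for coherent states of a related model, the
noncommutative space of $\kappa$-worldlines [13]. To our knowledge the
minimum in \eqref{aln} has not been determined.

Here we determine it, in the kinematics of [7] and for an ideal clock and
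mirror. Let $L\gg\ell$ be known beforehand within a factor of two, and let
the available time $T$ be at least several times $L/c$. We prove, with
matching upper and lower bounds, that
\begin{equation}\label{main}
\min\frac{\Delta L}{L}\sim
\begin{cases}
(\ell/cT)^{1/2}&\text{timing of one light pulse,}\\
(\ell/cT)^{2/3}&\text{timing of one probe of freely chosen mass,}\\
\ \ell/cT&\text{arbitrary quantum procedures.}
\end{cases}
\end{equation}
The precise statements are \eqref{light}, \eqref{heavy} and
\eqref{general}--\eqref{attained}. For $cT\sim L$ the three exponents in
\eqref{foam} are thus the exact answers to three questions about a single
phase space. We also obtain the best constant in \eqref{aln} for Wigner's
original rule, see \eqref{wigner}.

\section{Time of flight in $\kappa$-deformed relativistic phase space}

We put $\hbar=c=1$. The nonvanishing commutators of the phase space of [7]
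are
\begin{equation}\label{ps}
[\hat x_0,\hat x_j]=i\ell\hat x_j,\quad
[\hat x_j,\hat p_l]=i\delta_{jl},\quad
[\hat x_0,\hat p_j]=-i\ell\hat p_j,\quad
[\hat x_0,\hat p_0]=-i,
\end{equation}
with $\ell>0$. The $\hat p_\mu$ generate translations, and the coproduct
composes them according to
\begin{equation}\label{cop}
E=E_1+E_2,\qquad \vec p=\vec p_1+e^{\ell E_1}\vec p_2 .
\end{equation}
We write $u=\ell E$, $y=e^u$ and $f(u)=\ell|\vec p\,|$. The deformed mass
shell $(2/\ell)^2\sinh^2(u/2)-\vec p^{\;2}e^{-u}=M^2$ becomes
\begin{equation}\label{shell}
f^2=y^2-2\beta y+1,\qquad \beta=1+\tfrac12\ell^2M^2 .
\end{equation}
The energy exceeds the rest energy $E_0$, at which
$y=\beta+\sqrt{\beta^2-1}$.

As in [7] the motion is along one axis, so that an outgoing probe is
described by a wave function $\psi\in L^2((E_0,\infty),dE)$. Our model of the
apparatus is the following. The clock is at rest at the origin. A mirror at
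the origin conserves $E$ and reverses $p_3$. The mirror at distance $L$ is
obtained from it by the translation $e^{-iL\hat p_3}$, where $L$ can be sharp
because the space coordinates commute. Up to an $L$-independent phase, a
round trip therefore multiplies $\psi$ by
\begin{equation}\label{U}
U_L=e^{iLG(E)},\qquad G(E)=2|\vec p\,|=\frac2\ell f(\ell E).
\end{equation}

The time of passage at the origin is $\hat t=-i\partial_E$, and
\begin{equation}\label{tof}
U_L^\dagger\,\hat t\,U_L=\hat t+LG'(E).
\end{equation}
For photons $\hat t$ has the same commutators with the momenta as
$\hat x_0-\hat x_3$ in \eqref{ps}, and \eqref{tof} reproduces the velocity
$2/G'=1/(1+\ell|\vec p\,|)$ of [7]. That translations are the source of this
dispersion is known from [12,\,14].

The derivatives of $G$ obey simple inequalities for every mass.
Differentiating \eqref{shell} gives
\begin{equation}\label{d12}
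ff'=y(y-\beta),\qquad f(f'-f'')=f'^{\,2}-y^2 .
\end{equation}
Differentiating the second relation and using it again to eliminate $y^2$,
one finds
\begin{equation}\label{d3}
f\,(f'''-f')=3\,(f'-f)\,(f'-f'').
\end{equation}
Since $f^2=(y-\beta)^2-(\beta^2-1)$, we have $f\le y-\beta$. The first
relation \eqref{d12} then gives $f'\ge y\ge1+f$, the second gives
$f''\le f'$, and \eqref{d3} gives $f'''\ge f'$. Hence
\begin{subequations}
\begin{align}
G'&\ge2+\ell G, & G'''&\ge\ell^2G' &&(M\ge0),\label{Gall}\\
G'&=2+\ell G, & G''&=\ell G' &&(M=0).\label{Glight}
\end{align}
\end{subequations}
In particular the delay $D=L(G'-2)$ with respect to an undeformed light
signal satisfies
\begin{equation}\label{delay}
D\ge\ell L\,G\ge0,
\end{equation}
with $D=\ell LG$ for photons. The delay thus controls the operator which
imprints $L$ on the probe.

For a pulse of $N$ quanta, \eqref{cop} gives
$G=\sum_j y_1\cdots y_{j-1}G_j(E_j)$, and so
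$\partial G/\partial E_1=G_1'+\ell(G-G_1)\ge2+\ell G$. Therefore
\eqref{delay} holds for the pulse, with $D$ the largest delay of its
constituents. For $N$ photons the sum telescopes to
$G=2(e^{\ell E}-1)/\ell$, where $E$ is the total energy. A light pulse,
however entangled, thus behaves as one photon with internal degrees of
freedom.

\section{Measurement process with a clock and a stationary detector}

The procedures considered in [7,\,9] use one round trip and record the time
$t$ of return. We allow the detector to record further data $\xi$, for
example an unsharp value of the energy. We require only that it be
{\it stationary}: delaying the probe shifts $t$ and leaves $\xi$ unchanged.
The probe is a light pulse or a particle of definite mass.

By the dilation theorem for covariant observables [15], such a detector is an
energy-preserving contraction into a space $L^2(\mathbb R,dE)\otimes{\cal K}$,
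followed by measurements of $\hat t$ and of an observable on ${\cal K}$. The
contraction commutes with $U_L$ and can be absorbed in the state. The outcome
density is then $|a_L(t,\xi)|^2$, where
\begin{equation}\label{amp}
a_L(t,\xi)=\frac1{\sqrt{2\pi}}\int_{E_0}^\infty
e^{-iEt+iLG(E)}\psi(E,\xi)\,dE,\qquad
\int|\psi|^2\,dE\,d\mu(\xi)\le1 .
\end{equation}
Unobserved labels, including those of a statistical mixture, may be counted
in $\xi$, since this can only help the observer. One may also regard
\eqref{amp} as the definition of the procedures treated in this section.

We shall need the following standard fact. Let $-z=-2.338\ldots$ be the first
zero of the Airy function. The ground state of $-\partial_x^2+a^3x$ on $x>0$,
with Dirichlet boundary condition, is $\Ai(ax-z)$ and has eigenvalue $za^2$.
Thus, if $\phi(0)=0$,
\begin{equation}\label{airy}
\int_0^\infty\bigl(|\phi'|^2+a^3x|\phi|^2\bigr)dx\ \ge\
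za^2\int_0^\infty|\phi|^2dx\qquad(a>0).
\end{equation}
For normalized $\phi$, optimizing over $a$ gives the relation known from
arrival-time and phase measurements [16],
\begin{equation}\label{k}
\|\phi'\|\,\av x\ge k,\qquad k=2(z/3)^{3/2}=1.376\ldots,
\end{equation}
with equality for $\phi\propto\Ai(ax-z)$.

Consider first Wigner's rule, in which the probe is always detected and $L$
is estimated by $t/2$. The clock is set so that for $L=0$ its reading has
zero mean, and we suppose that this reading has finite variance. By
\eqref{tof} the mean square error is $(\sigma^2+\av D^2)/4$, where $\sigma$
is the dispersion of the return time. Relation \eqref{k} and
$G\ge2(E-E_0)$ give $\sigma\ge2k/\av G$. With \eqref{delay} the mean square
error is at least $k^2/\av G^2+\ell^2L^2\av G^2/4\ge k\ell L$. For every
state and every mass, the root mean square (rms) error of Wigner's rule
therefore obeys
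\begin{equation}\label{wigner}
\Delta L\ \ge\ \sqrt{k\,\ell L}=1.173\ldots\sqrt{\ell L}.
\end{equation}
The constant cannot be improved. The contractive photon state
$\psi\propto e^{-iL(G-\av{G'}E)}\Ai(aE-z)$ has $\sigma=k/\av E$, and for
$\av E^2=k/2\ell L$ it attains \eqref{wigner} up to a factor
$1+O(\sqrt{\ell/L})$.

Part of the error \eqref{wigner} is a bias, which the observer could remove
by calibration. We therefore allow from now on an arbitrary estimate
$X(t,\xi)$. Let $L$ be uniformly distributed in an interval of length $R$,
and let $J$ be a time interval of length $T$. We denote by $P$ the
probability that $t\in J$ and $|X-L|\le\varepsilon$. We bound $P$ by a method
borrowed from the study of maximal functions of dispersive equations [17].

It is enough to work at fixed $\xi$ and, by continuity, with $\psi$ supported
in a compact interval $[E_a,E_b]\subset(E_0,\infty)$. Cut $J$ into
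consecutive cells of length $\ell$, the last one possibly shorter. Let
$\Omega_j$ be the set of $(t,L)$ with $t$ in the $j$-th cell and
$|L-X(t)|\le\varepsilon$. Its area is at most $2\varepsilon\ell$. Let $A_j$
map $\psi$ to the restriction of $a_L(t)$ to $\Omega_j$, and let $A$ be the
column of the operators $A_j$. The Schur test for the block matrix
$AA^\dagger$ gives
\begin{equation}\label{schur}
RP\le\|A\|^2=\|AA^\dagger\|\le\max_j\sum_i\|A_jA_i^\dagger\| .
\end{equation}

For neighbouring cells we use Plancherel's theorem in the variable $G$. At
each $t$,
\begin{equation}
\int_{-\infty}^{\infty}|a_L(t)|^2dL=\int\frac{|\psi|^2}{G'}\,dE
\le\frac12\|\psi\|^2 .
\end{equation}
Hence $\|A_j\|^2\le\ell/2$, and the terms with $|i-j|\le1$ contribute at most
$3\ell/2$ to \eqref{schur}.

For the other terms we estimate the kernel of $A_jA_i^\dagger$,
\begin{equation}
K(s,\lambda)=\frac1{2\pi}\int_{E_a}^{E_b}e^{i\theta(E)}dE,\qquad
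\theta=\lambda G(E)-sE,
\end{equation}
where $s=t-t'$ and $\lambda=L-L'$. Van der Corput's lemma [18] states that
$|\int e^{i\theta}|\le c_n\Lambda^{-1/n}$ on any interval where
$|\theta^{(n)}|\ge\Lambda$. Here $c_1=3$, $c_2=8$, $c_3=18$, and for $n=1$
the derivative $\theta'$ must be monotonic.

By \eqref{Gall} the function $G'$ is convex. The set where
$|\lambda|G'<|s|/2$ is therefore an interval. On it $|\theta'|\ge|s|/2$, and
it splits into at most two pieces on which $\theta'$ is monotonic. Its
complement consists of at most two intervals, on which \eqref{Gall} gives
$|\theta'''|\ge\ell^2|s|/2$. For light $G'$ is increasing, so each of the two
sets is a single interval with $\theta'$ monotonic, and on the second
\eqref{Glight} gives $|\theta''|\ge\ell|s|/2$. It follows that, for
$|s|\ge\ell$ and all $\lambda$,
\begin{equation}\label{kernel}
|K(s,\lambda)|\le\frac{b_n}{\ell}\Bigl(\frac{\ell}{|s|}\Bigr)^{1/n},\qquad
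b_2=\frac{6+8\sqrt2}{2\pi},\quad b_3=\frac{12+36\cdot2^{1/3}}{2\pi},
\end{equation}
with $n=2$ for light and $n=3$ for any mass.

If $|i-j|=m+1\ge2$, then $|s|\ge m\ell$, and the Hilbert--Schmidt norm gives
$\|A_jA_i^\dagger\|\le2\varepsilon b_nm^{-1/n}$. Each $m\le T/\ell$ occurs at
most twice in \eqref{schur}, and
$\sum_m m^{-1/n}\le(T/\ell)^{1-1/n}/(1-1/n)$. Since $8b_2<23$ and $6b_3<55$,
we have shown that {\it for every state, every stationary detector and every
estimate}
\begin{subequations}\label{Pbound}
\begin{align}
P&\le\frac{3\ell}{2R}
+23\,\frac\varepsilon R\Bigl(\frac T\ell\Bigr)^{1/2}&&\text{(light)},\\
P&\le\frac{3\ell}{2R}
+55\,\frac\varepsilon R\Bigl(\frac T\ell\Bigr)^{2/3}&&\text{(any mass)}.
\end{align}
\end{subequations}
No restriction has been placed on the energy of the probe.

We now show that both powers are attained. Let $R\le L\le2R$, $J=[0,T]$,
$T\ge10R$ and $R\ge10^3\ell$, and put $q=T/5R\ge2$. Choose $u_*$ with
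$f'(u_*)=q$, and for some $h\le1$ take
\begin{equation}
\psi(E)\propto\sin\frac{\pi(\ell E-u_*)}{h}\quad
(u_*\le\ell E\le u_*+h),\qquad X=\frac t{2q}.
\end{equation}
This probe leaves at $t=0$ with dispersion $\|\psi'\|=\pi\ell/h$. By
\eqref{tof} the rms error satisfies
\begin{equation}\label{upper}
\Delta L\le\frac{\pi\ell}{2qh}
+2R\max_{u_*\le u\le u_*+h}\Bigl|\frac{f'(u)}q-1\Bigr| .
\end{equation}
For a photon the maximum is $e^h-1\le2h$. The choice $h=(\ell/T)^{1/2}$ gives
$\Delta L\le12R(\ell/T)^{1/2}$.

For $M>0$ there is a better choice. The function $f'$ has $f'''>0$ and
diverges at both ends of its domain, so it has a unique nondegenerate
minimum. There the velocity is maximal, and the dispersion due to the mass
cancels the one due to the deformation. The minimum value is continuous in
$\beta$ and is at least $\beta$, because $f'\ge y\ge\beta$. It is less than
$2$ for $\beta$ near $1$, because $f'\to y$ at fixed $y>1$. We can therefore
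choose the mass so that the minimum equals $q$, and we let $u_*$ be its
position.

At $u_*$ we have $f''=0$, and \eqref{d12} gives $y^2=q^2-qf$ and
$\beta y=q^2-2qf$. Substitution in \eqref{shell} yields
\begin{equation}
3qf=f^2+q^2-1,\qquad\text{hence}\qquad
\frac{f'}{f}\le\frac{3q^2}{q^2-1}\le4 .
\end{equation}
(For $q=2$ these relations give $M\simeq\kappa/3$.) The ratio $f'/f$ is
decreasing, since $ff''\le ff'<f'^{\,2}$. For $u\ge u_*$ we also have
$0\le f''\le f'$, so \eqref{d3} gives
\begin{equation}
f'''\le f'\,(3f'/f-2)\le10f'\le10\,q\,e^{u-u_*}.
\end{equation}
By Taylor's formula the maximum in \eqref{upper} is at most
$5eh^2\le14h^2$. The choice $h=(\ell/T)^{1/3}$ gives
$\Delta L\le36R(\ell/T)^{2/3}$.

In both cases Chebyshev's inequality shows that, with probability at least
$3/4$, $|X-L|$ does not exceed twice the stated bound. This is less than
$R/2$, and so it also ensures $t\in J$. Let $\varepsilon_{\min}$ be the
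infimum of the $\varepsilon$ for which $P\ge3/4$ can be achieved. Together
with \eqref{Pbound} we have obtained
\begin{subequations}
\begin{align}
\frac1{46}\Bigl(\frac\ell T\Bigr)^{1/2}&\le\frac{\varepsilon_{\min}}R
\le24\Bigl(\frac\ell T\Bigr)^{1/2}&&\text{(light)},\label{light}\\
\frac1{110}\Bigl(\frac\ell T\Bigr)^{2/3}&\le\frac{\varepsilon_{\min}}R
\le72\Bigl(\frac\ell T\Bigr)^{2/3}&&\text{(freely chosen mass)}.
\label{heavy}
\end{align}
\end{subequations}

For $T\sim R$, Eq.~\eqref{light} proves \eqref{aln} and shows that it
survives contractive states, entanglement within the pulse, joint
time--energy detection and calibration. Eq.~\eqref{heavy} shows that the
square-root law found in [9] for slow heavy probes does not extend to all
massive probes, the optimum being $(\ell^2L)^{1/3}$. The mechanism is the one
used in optical fibres operated at the wavelength of zero dispersion [19].
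Other powers of $L$ had been obtained by postulating other dispersion laws
(see [10] and the survey in [20]). Here the law is fixed, and the inequality
$G'''\ge\ell^2G'$ excludes any further cancellation.

\section{General measurement process and the delay of the probes}

We now drop the restrictions to one round trip and to stationary detectors.
The observer may use any finite number $n$ of round trips, each with any
probes, entangled with one another and with a quantum memory. After
purification of mixed states, intermediate measurements and feedback, the
final state is
\begin{equation}\label{comb}
\Psi(L)=V_ne^{iLG}\cdots V_1e^{iLG}\Psi_0 ,
\end{equation}
with unitaries $V_j$ independent of $L$. The estimate is the outcome of an
arbitrary self-adjoint operator $X$. Let $g(L)$ and $\delta(L)$ be the sums,
over the $n$ trips, of the mean values of $G$ and of $D$. By
\eqref{delay},\footnote{This is the only property of the kinematics used in
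the lower bound. It remains true if the momenta of simultaneous probes are
added in the ordinary way rather than by \eqref{cop}, provided their delays
are added too.}
\begin{equation}
\delta(L)\ge\ell L\,g(L).
\end{equation}
Suppose that, for all $L$ in an interval $I=[L_1,L_1+R]$ with $L_1>0$, the
rms error is at most $\Delta$ and $\delta(L)\le\gamma L$. Then
$g\le\gamma/\ell$ on $I$.

What is needed is a Heisenberg limit at fixed mean value of the generator.
Such limits are known [16], also on finite intervals [21], and we follow [22]
in multiplying the state by a window function and taking its Fourier
transform in the parameter. We give a complete argument, because here $G$ is
unbounded and the mean values in the later trips depend on $L$.

Let $w(L)=\sqrt{2/R}\,\sin[\pi(L-L_1)/R]$ on $I$ and $w=0$ elsewhere. The
density $|\tilde w(\omega)|^2$ of its Fourier transform is even and has
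variance $\pi^2/R^2$. Regard $\Phi(L)=w(L)\Psi(L)$ as a normalized
vector-valued wave function. In it the operator $Q=-i\partial_L$ has
probability density $\phi(\omega)^2$, where
$\phi(\omega)=\|\tilde\Phi(\omega)\|$. We establish three properties of this
density.

First, it is smooth. Since $X$ is self-adjoint,
$\phi\phi'={\rm Re}\,\langle\tilde\Phi|(\partial_\omega+iX)\tilde\Phi\rangle$,
and so $|\phi'|\le\|(i\partial_\omega-X)\tilde\Phi\|$. By Plancherel's
theorem,
\begin{equation}\label{p1}
\int\phi'^{\,2}d\omega\le\int w^2\,\|(L-X)\Psi(L)\|^2dL\le\Delta^2 .
\end{equation}

Second, it has little weight at negative $\omega$. Since $G\ge0$, the
function \eqref{comb} is bounded and analytic for ${\rm Im}\,L>0$, and it has
norm one on the whole real axis. By the Paley--Wiener theorem, multiplication
by $\Psi$ preserves the property of having spectrum in $[-b,\infty)$. Only
the part of $w$ with $\omega<-b$ can therefore contribute to the event
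$Q<-b$. For $b>0$ this gives
\begin{equation}\label{p2}
{\rm Prob}(Q<-b)\le\int_{-\infty}^{-b}|\tilde w|^2d\omega
\le\eta\equiv\frac{\pi^2}{2R^2b^2}.
\end{equation}
Write $Q_\pm=\max(\pm Q,0)$. Integrating the first inequality over $b$, we
also get $\av{Q_-}\le\frac12\int|\omega||\tilde w|^2d\omega\le\pi/2R$.

Third, its mean is $\int w^2g\,dL$. To see this, let $G^{(j)}$ be the
generator of the $j$-th trip in the Heisenberg picture at a given $L\in I$,
and let $B_j=e^{i\tau G^{(j)}}-1$ with $\tau>0$. Taking averages in $\Psi_0$,
\begin{equation}
\langle\Psi(L)|\Psi(L+\tau)\rangle
=\av{e^{i\tau G^{(n)}}\cdots e^{i\tau G^{(1)}}}
=1+\sum_j\av{B_j}+\sum_{j>i}\av{B_jW_{ji}B_i},
\end{equation}
where $W_{ji}$ is the product of the unitaries between the $j$-th and the
$i$-th. The quantity
$\|B_j\Psi_0\|^2=\|B_j^\dagger\Psi_0\|^2=4\av{\sin^2(\tau G^{(j)}/2)}$ is at
most $2\tau\av{G^{(j)}}$, and is $o(\tau)$ by dominated convergence. The
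overlap is thus $1+i\tau g(L)+o(\tau)$, and it differs from $1$ by at most
$n\tau\gamma/\ell$. Multiplying by $w(L)w(L+\tau)$ and integrating, we find
that in the state $\Phi$ the ratio $\av{\sin\tau Q}/\tau$ is bounded and
tends to $\int w^2g\,dL$ as $\tau\to0$. Consequently
\[
\Bigl\langle\frac{Q}{1+\rho^2Q^2}\Bigr\rangle
=\frac1{\rho^2}\int_0^\infty e^{-\tau/\rho}\av{\sin\tau Q}\,d\tau
\ \longrightarrow\ \int w^2g\,dL\qquad(\rho\to0).
\]
As $\av{Q_-}$ is finite, monotone convergence identifies the limit with
$\av{Q_+}-\av{Q_-}$. Hence
\begin{equation}\label{p3}
\av{Q_+}\le\frac\gamma\ell+\frac\pi{2R}.
\end{equation}

It remains to cut off the negative frequencies. Let $\chi(\omega)$ equal $0$
for $\omega\le-2b$, $\sin[\pi(\omega+2b)/2b]$ for $-2b\le\omega\le-b$, and
$1$ for $\omega\ge-b$. With $\bar\chi=\sqrt{1-\chi^2}$ one has the
localization identity
\[
(\chi\phi)'^{\,2}+(\bar\chi\phi)'^{\,2}
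=\phi'^{\,2}+(\chi'^{\,2}+\bar\chi'^{\,2})\phi^2 .
\]
We apply \eqref{airy} to $\chi\phi$, with $x=\omega+2b$, and use \eqref{p1},
\eqref{p2} and \eqref{p3}. The result is
\begin{equation}
\Delta^2+\frac{\pi^2\eta}{4b^2}
+a^3\Bigl(\frac\gamma\ell+\frac\pi{2R}+2b\Bigr)\ge za^2(1-\eta).
\end{equation}
Choose $a^2=3\Delta^2/z$, so that $a^3=2\Delta^3/k$. With $r=\Delta/R$ and
$b=2r^{2/5}/\Delta$ we obtain
\begin{equation}
\frac{\gamma\Delta}\ell\ge k-\Bigl(4+\frac{k\pi^4}{256}\Bigr)r^{2/5}
-\frac\pi2\,r-\frac{3k\pi^2}{16}\,r^{6/5}.
\end{equation}
The three coefficients add up to less than $9$. Thus {\it every procedure
with rms error at most $\Delta$ and mean total delay at most $\gamma L$, on a
range of distances of length $R$, satisfies}
\begin{equation}\label{general}
\Delta\cdot\gamma L\ \ge\
\Bigl[\,k-9\Bigl(\frac\Delta R\Bigr)^{2/5}\Bigr]\,\ell L .
\end{equation}
(For $r>1$ this is trivial.) The correction vanishes as the error becomes
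small compared with the prior range.

The constant $k$ is attained with one photon and one round trip. Use $G$
instead of $E$ as the variable, and prepare the normalized wave function
$\varphi(G)\propto\Ai(aG-z)$ in $L^2((0,\infty),dG)$. On return, measure the
covariant observable [15] conjugate to $G$, whose outcome $X$ has density
\begin{equation}\label{povm}
\frac1{2\pi}\Bigl|\int_0^\infty e^{-i(X-L)G}\varphi(G)\,dG\Bigr|^2 .
\end{equation}
The rms error is $\Delta=\|\varphi'\|=k/\av G$ for all $L$, and it can be
given any positive value by the choice of $a$. For a photon
$\delta=\ell L\av G$, so that
\begin{equation}\label{attained}
\Delta\cdot\delta(L)=k\,\ell L=1.376\ldots\,\ell L
\qquad\text{for every }L>0 .
\end{equation}

To compare with Section 3, let $R\le L\le2R$, and let the mean flight times
of all the trips add up to at most $T\ge10R$. We may take $\gamma=T/R$, and
\eqref{general} gives $\Delta/R\ge(k-o(1))\,\ell/T$ as $\ell/T\to0$. On the
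other hand the mean flight time in \eqref{attained} is $2L+\delta(L)$, so
that $\Delta/R=2k\ell/(T-4R)$ is achieved. This proves the last line of
\eqref{main}, with rms errors and mean times in place of the confidence
intervals and fixed deadline of Section 3.

The estimate \eqref{aln} is one point of the curve \eqref{attained}, namely
the one at which the delay is as small as the error. If a delay comparable
with the flight time is accepted, the error drops to the order of $\ell$. The
measurement \eqref{povm} escapes \eqref{Pbound} because it is not stationary.
It compensates the dispersion for all values of $L$ at once.

\section{Closing Remarks}

In the $\kappa$-deformed phase space the measurability of distances is
governed by three properties of the mass shell. The relation $G''=\ell G'$
for light gives the exponent $1/2$, the inequality $G'''\ge\ell^2G'$ gives
$2/3$, and $G'\ge2+\ell G$ gives $1$. The bound proposed in [7] is correct
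for the procedure considered there, and for a much wider class of timed light
signals. It can however be beaten within the same kinematics, by changing
either the probe or the detector.

These results refer to the basis and the sign of $\kappa$ adopted in [7], and
to the model \eqref{U} of a round trip. They make no statement about other
quantizations, such as that of [13]. They concern the contribution of the
probes alone, and leave out the recoil and the gravitational field of the
devices, on which the arguments of [2,\,3] are based. The measurement
\eqref{povm} is allowed by quantum mechanics, but we have not proposed an
apparatus which performs it. Finally, the constant $k$ in \eqref{wigner} and
\eqref{general} is optimal, while the best constants in \eqref{light} and
\eqref{heavy} remain to be found.

Since one deformed kinematics yields all three exponents in \eqref{foam},
agreement with any one of them is evidence for a connection with quantum
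gravity only when the class of admissible measurements is specified as well.

\section*{References}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item L.J. Garay, Int. J. Mod. Phys. {\bf A10} (1995) 145.
\item F. K\'arolyh\'azy, Nuovo Cim. {\bf A42} (1966) 390;
Y.J. Ng and H. van Dam, Mod. Phys. Lett. {\bf A9} (1994) 335.
\item G. Amelino-Camelia, Mod. Phys. Lett. {\bf A9} (1994) 3415.
\item E. Steinbring and Y.J. Ng, arXiv:2603.18277;
A.G. Kim, P.E. Nugent and L. Wang, arXiv:2610.26766.
\item J. Lukierski, A. Nowicki, H. Ruegg and V.N. Tolstoy,
Phys. Lett. {\bf B264} (1991) 331;
S. Majid and H. Ruegg, Phys. Lett. {\bf B334} (1994) 348.
\item G. Amelino-Camelia, Phys. Lett. {\bf B392} (1997) 283.
\item G. Amelino-Camelia, J. Lukierski and A. Nowicki,
{\it $\kappa$-deformed covariant phase space and quantum-gravity uncertainty
relations}, hep-th/9706031.
\item E.P. Wigner, Rev. Mod. Phys. {\bf 29} (1957) 255;
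H. Salecker and E.P. Wigner, Phys. Rev. {\bf 109} (1958) 571.
\item G. Amelino-Camelia, J. Lukierski and A. Nowicki,
{\it Distance measurement and $\kappa$-deformed propagation of light and
heavy probes}, gr-qc/9903066.
\item G. Amelino-Camelia, J. Ellis, N.E. Mavromatos and D.V. Nanopoulos,
Int. J. Mod. Phys. {\bf A12} (1997) 607.
\item H.P. Yuen, Phys. Rev. Lett. {\bf 51} (1983) 719.
\item G. Amelino-Camelia, V. Astuti and G. Rosati,
{\it Predictive description of Planck-scale-induced spacetime fuzziness},
arXiv:1304.7630.
\item G. Gubitosi, P. Pellecchia and A. Pinto,
{\it Time-of-flight fuzziness from deformed relativistic symmetries},
arXiv:2609.02904.
\item G. Amelino-Camelia, N. Loret and G. Rosati,
Phys. Lett. {\bf B700} (2011) 150.
\item A.S. Holevo, {\it Probabilistic and Statistical Aspects of Quantum
Theory} (North-Holland, 1982); R. Werner, J. Math. Phys. {\bf 27} (1986) 793.
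\item A.D. Baute, R. Sala Mayato, J.P. Palao, J.G. Muga and I.L. Egusquiza,
Phys. Rev. {\bf A61} (2000) 022118;
M.J.W. Hall, D.W. Berry, M. Zwierz and H.M. Wiseman, arXiv:1111.0788;
D.W. Berry, M.J.W. Hall, M. Zwierz and H.M. Wiseman, arXiv:1209.3547.
\item L. Carleson, in {\it Euclidean Harmonic Analysis}, Lecture Notes in
Math. {\bf 779} (Springer, 1980), p.~5;
C.E. Kenig, G. Ponce and L. Vega, Indiana Univ. Math. J. {\bf 40} (1991) 33.
\item E.M. Stein, {\it Harmonic Analysis} (Princeton Univ. Press, 1993),
Ch.~VIII, Proposition~2 and its proof.
\item D. Marcuse, Appl. Opt. {\bf 19} (1980) 1653.
\item D. Braun, F. Schneiter and U.R. Fischer, arXiv:1502.04979.
\item W. G\'orecki, {\it Heisenberg limit beyond quantum Fisher information},
arXiv:2304.14370.
\item W. G\'orecki, R. Demkowicz-Dobrza\'nski, H.M. Wiseman and D.W. Berry,
Phys. Rev. Lett. {\bf 124} (2020) 030501.
\end{enumerate}

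\end{document}
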